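# Uniqueness and attraction of fat-tailed self-similar profiles to Smoluchowski's coagulation equation for general homogeneous kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Smoluchowski's coagulation equation for homogeneous kernels which are Lipschitz on a logarithmic scale and grow like a power $b<1$ of the larger argument. No smallness or algebraic structure is assumed. For every such kernel we find an interval $(b,\rho_*)$ of tail exponents on which the normalised self-similar profile is unique and attracts all solutions with regularly varying initial data. For homogeneity zero we give an explicit criterion for the admissible exponents. It yields $\rho\in(1/3,4/5]$ for Smoluchowski's Brownian kernel, and any prescribed $\rho$ for small, possibly singular, perturbations of the constant kernel.

## 1 Introduction

The number density $f_t(x)$ of clusters of size $x$ in a system of merging particles is modelled by Smoluchowski's equation

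$$\partial_t f_t(x)=\frac12\int_0^xK(y,x-y)f_t(y)f_t(x-y)\,dy-f_t(x)\int_0^\infty K(x,y)f_t(y)\,dy. \tag{1.1}$$

The kernel $K$ gives the collision rates. For spheres in Brownian motion it is

$$K(x,y)=(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3}). \tag{1.2}$$

### 1.1 Long-time behaviour and self-similarity

For kernels homogeneous of degree $\lambda<1$, the scaling hypothesis predicts that solutions approach a self-similar form which depends only on the tail of the initial datum. Menon and Pego [MP04] proved this for the solvable kernels. If $K=2$, then for each $\rho\in(0,1)$ there is one profile, up to scaling, which decays like $x^{-1-\rho}$. It attracts exactly those solutions whose initial mass distribution is regularly varying with index $1-\rho$. Our aim is a theorem of this kind for general kernels.

### 1.2 The equation for self-similar profiles

We write $\nu=\rho-\lambda$ and $r=1-\rho$. The ansatz $f_t(x)=s^{-1-\rho}F(x/s)$ with $s=(\nu t)^{1/\nu}$ leads, after an integration, to

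$$x^2F(x)=rG(x)+J(x), \tag{1.3}$$

where

$$G(x)=\int_0^xyF(y)\,dy,\qquad J(x)=\int_0^x\!\int_{x-y}^\infty yK(y,z)F(y)F(z)\,dz\,dy .$$

If $F$ solves (1.3), so does $\sigma^{1+\lambda}F(\sigma x)$. We remove this freedom by prescribing the tail.

### 1.3 Existence and uniqueness of self-similar profiles

Fat-tailed profiles were constructed for large classes of kernels in [NV13, NTV16]. The closest earlier uniqueness result is due to Throm [T21]. It concerns $K=2+\varepsilon W$, where $W$ is analytic with a singularity of order $\alpha<1/2$, and it requires $\rho>1/2$ and small $\varepsilon$. It does not address convergence.

For finite mass, uniqueness is known near the constant kernel [NV14, NTV15, T19] and for $K=2(xy)^{-\alpha}$ [L18]. Convergence was proved for small bounded perturbations of the constant kernel in [CT21]. The diagonal kernel is treated in [LNV18]. All these results use smallness or a special form of the kernel. We know of no earlier uniqueness or convergence theorem for profiles that applies to general kernels.

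### 1.4 Assumptions on the kernel

Throughout, $K$ is positive, symmetric, locally Lipschitz and homogeneous of degree $\lambda<1$. We assume that there are $b\in[\lambda,1)$, $\beta\ge0$ and $C_*\ge1$ such that:

- **(K1)** $K(1,1)\ge 1/C_*$, and $K(1,y)\le C_*y^b$ for $y\ge1$.
- **(K2)** $|x\partial_xK(x,y)|\le\beta K(x,y)$ almost everywhere.
- **(K3)** If $b>\lambda$, then also $K(1,y)\ge y^b/C_*$ for $y\ge1$.

Examples are (1.2), with $b=1/3$, and the free-molecular kernel $(x^{1/3}+y^{1/3})^2(x^{-1}+y^{-1})^{1/2}$, with $b=2/3$. The class also contains the kernels of [NTV16], all kernels $x^py^q+x^qy^p$ with $\max\{p,q,p+q\}<1$, and all positive non-decreasing kernels of degree $\lambda\in[0,1)$.

### 1.5 Main results

**Definition 1.1.** A *normalised profile* with exponent $\rho\in(b,1)$ is a non-negative $F\in L^1_{loc}(0,\infty)$ such that $G$ is finite, (1.3) holds almost everywhere, and $x^{-r}G(x)\to1$ as $x\to\infty$.

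We write $\langle\varphi,f\rangle=\int\varphi\,df$. Let $\mathcal T$ be the set of non-increasing Lipschitz functions on $(0,\infty)$ which are constant near $0$ and vanish near $\infty$.

**Definition 1.2.** A *solution* is a measurable family $(f_t)_{t\ge0}$ of non-negative measures on $(0,\infty)$ whose mass functions $G_t(x)=\int_{(0,x]}y\,f_t(dy)$ are finite and which satisfies, for all $\psi\in\mathcal T$ and $t>0$,

$$\langle x\psi,f_t\rangle+\int_0^t\!\!\iint yK(y,z)\big(\psi(y)-\psi(y+z)\big)f_\tau(dy)f_\tau(dz)\,d\tau=\langle x\psi,f_0\rangle. \tag{1.4}$$

**Theorem 1.3.** *Let $K$ satisfy (K1)–(K3). There is $\rho_*\in(b,1)$, depending only on $\lambda,b,\beta,C_*$, such that the following holds for every $\rho\in(b,\rho_*)$.*

*(i) There is exactly one normalised profile $F_\rho$.*

*(ii) Let $f$ be any solution such that $G_0$ is regularly varying at infinity with index $1-\rho$. Choose $s(t)\to\infty$ with*

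$$G_0(s(t))\sim \frac{s(t)^{1-\lambda}}{\nu t}. \tag{1.5}$$

*Then for every continuous $\varphi$ with $|\varphi|\le C\min\{x,x^b\}$,*

$$\nu t\,s(t)^\lambda\int\varphi\Big(\frac{x}{s(t)}\Big)f_t(dx)\longrightarrow\int_0^\infty\varphi F_\rho\,dx\qquad(t\to\infty). \tag{1.6}$$

*(iii) Conversely, let $b\ge0$ and let $f$ be a solution with $\langle\min\{x,x^b\},f_0\rangle<\infty$. If (1.6) holds with a function $s$ which is regularly varying with index $1/\nu$, then $G_0$ is regularly varying with index $1-\rho$ and (1.5) holds.*

Solutions as in (ii) exist by Proposition 3.4 below. For non-decreasing kernels we may normalise $K(1,1)=1$ and take $b=\beta=\lambda$, $C_*=1$. Hence one interval of exponents works for all such kernels of a given degree.

For homogeneity zero the range can be made explicit. Given $\kappa\in(b,1)$, let $c_\kappa$ be the essential supremum over $x>0$ of the positive part of

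$$\Psi_\kappa(x)=K(x,1)\Big[\Big(\frac{x}{1+x}\Big)^{1-\kappa}-1\Big]+|x\partial_xK(x,1)|\,\frac{(1+x)^\kappa-(x\vee1)^\kappa+(x\wedge1)^\kappa}{\kappa x^\kappa}. \tag{1.7}$$

**Theorem 1.4.** *Let $K$ satisfy (K1)–(K3) with $\lambda=0$ and $K_-:=\inf K>0$. Then (i)–(iii) hold whenever, for some $\kappa\in(b,1)$,*

$$b<\rho<\frac{\kappa}{1+2c_\kappa/K_-}.$$

**Corollary 1.5.** *Statements (i)–(iii) hold in each of the following cases.*

*(a) $K$ is the Brownian kernel (1.2) and $\rho\in(1/3,4/5]$.*

*(b) $K$ is bounded and of degree zero, $K_->0$, $S:=\|x\partial_xK\|_\infty<\infty$, and $0<\rho<(1+4S/K_-)^{-1}$.*

*(c) $K=2+\varepsilon W$, $\alpha\in[0,1)$, $\rho\in(\alpha,1)$ and $0<\varepsilon\le\varepsilon_0(W,\rho)$. Here $W\ge0$ is symmetric, locally Lipschitz and of degree zero, and $W(x,1)+|x\partial_xW(x,1)|\le C(x^\alpha+x^{-\alpha})$. If $\alpha>0$, we also require that $x^\alpha W(x,1)$ has a positive limit as $x\to0$ and that $\limsup_{x\to0}|x\partial_xW(x,1)|/W(x,1)<1$.*

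**Remark 1.6.** Case (c) contains the kernels of [T21], for which Cauchy's estimates give $x\partial_xW/W\to-\alpha$ when $\alpha>0$. It removes the analyticity and the restrictions $\alpha<1/2<\rho$ of that work, and it adds convergence.

**Remark 1.7.** We do not obtain the full range $\rho\in(b,1)$ for a general kernel. In particular, $\rho\in(4/5,1)$ for the kernel (1.2) and the finite-mass case are not covered. If $b<0$, the interval in Theorem 1.3 may consist of negative exponents, for which the profile contains infinitely many particles.

### 1.6 Outline of the main ideas

A normalised profile is the same thing as a self-similar solution with the singular initial datum

$$\mu_\rho(dx)=(1-\rho)x^{-1-\rho}dx,\qquad G_0(x)=x^r .$$

We prove that this Cauchy problem has only one solution. Convergence then follows by compactness, as is classical for nonlinear diffusion equations. Compare [MP08] for the solvable kernels.

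In a distance of homogeneity $\kappa\in(\rho,1)$, two solutions starting from $\mu_\rho$ differ by $O(t^{(\kappa-\rho)/\nu})$. We show that this distance grows at a rate of at most $C(\rho-b)/(\nu t)$. For $\rho$ close to $b$ the first exponent is the larger one, and the distance vanishes, as in Nagumo's uniqueness criterion.

The distance behind Theorem 1.4 is that of Fournier and Laurençot [FL06], with a free exponent $\kappa$ in place of $\lambda$. Their well-posedness theory needs a finite moment of order $\lambda$, which $\mu_\rho$ does not have. For Theorem 1.3 we constrain both the test function and its derivative. This makes collisions with much larger particles dissipative for every value of $\beta$. Subadditive test functions were used by Norris [N99], and dual formulations in [NV13, NTV16].

Section 2 fixes the setting. Section 3 states the key estimates and deduces the theorems from them. The estimates are proved in Sections 4–7, and Corollary 1.5 in Section 8.

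## 2 Functional setup and preliminaries

Put $a=\lambda-b\le0$. Constants $c,C,C_0,C_1$ depend only on $\lambda,b,\beta,C_*$ and the parameter $\kappa$, unless stated otherwise. Constants $C'$ may also depend on $\rho$ and on the parameter $\gamma$ below. By (K1) and (K2),

$$K(y,z)\le C_*y^az^b\quad(y\le z),\qquad K(y,z)\ge cy^\lambda\quad(y\le z\le2y). \tag{2.1}$$

### 2.1 Weak formulation and scaling

Let $\Delta\varphi(y,z)=\varphi(y+z)-\varphi(y)-\varphi(z)$.

**Lemma 2.1.** *Let $f$ be a solution.*

*(a) $G_t(x)$ is non-increasing in $t$, and $\langle x\psi,f_t\rangle$ is continuous in $t$ for $\psi\in\mathcal T$.*

*(b) Let $\psi=\varphi/x$ be locally Lipschitz with $\psi(\infty)=0$, and suppose $\langle x\int_x^\infty|\psi'|,f_0\rangle<\infty$. Then $\langle\varphi,f_t\rangle$ is absolutely continuous, and*

$$\frac{d}{dt}\langle\varphi,f_t\rangle=\frac12\iint K\Delta\varphi\,df_t\,df_t .$$

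*(c) Let $\varphi\ge0$ be locally Lipschitz with $\langle\varphi,f_0\rangle<\infty$, and let $\varphi/x^\kappa$ be non-increasing for some $\kappa\in(0,1)$. Then*

$$\frac{d}{dt}\langle\varphi,f_t\rangle\le-\frac{1-\kappa}2\iint K(y,z)\,\varphi(y\wedge z)\,df_t\,df_t .$$

*Proof.* Part (a) is immediate from (1.4). By monotone convergence, (1.4) extends to all non-increasing locally Lipschitz $\psi$ with $\psi(\infty)=0$. For (b), apply this to $\int_x^\infty(\psi')_\pm$, subtract, and symmetrise. For (c), if $y\le z$ then

$$\varphi(y+z)\le\varphi(z)(1+y/z)^\kappa\le\varphi(z)+\kappa(y/z)\varphi(z)\le\varphi(z)+\kappa\varphi(y).\qquad\square$$

We will often apply (c) to

$$\varphi_x(y)=y^\kappa\chi(y/x),\qquad \chi(y)=\min\{1,(2-y)_+\}.$$

If $f$ is a solution and $q,s>0$, then homogeneity shows that

$$(\tau,x)\mapsto qs^{-1}G_{qs^{-\lambda}\tau}(sx) \tag{2.2}$$

are the mass functions of another solution.

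**Lemma 2.2.** *$G$ is the mass function of a normalised profile if and only if $G_t(x)=s^rG(x/s)$, with $s=(\nu t)^{1/\nu}$, defines a solution with datum $\mu_\rho$.*

*Proof.* For such a family the mass flux at time $t$ is $J_t(x)=s^{r-\nu}J(x/s)$. Since $\dot s/s=s^{-\nu}$, the equation $\partial_tG_t+J_t=0$ is equivalent, in the sense of distributions, to $xG'=rG+J$. This is (1.3), and it implies that $G$ is absolutely continuous and $x^{-r}G$ is non-decreasing. Testing $\partial_tG_t+J_t=0$ with $-\psi'$ gives (1.4). Finally, $G_t(x)\to x^r$ as $t\to0$ if and only if $x^{-r}G(x)\to1$ as $x\to\infty$. $\square$

The collision rate at size $x$ is measured by

$$\Lambda_t(x)=\int_{(x/2,x]}y^\lambda f_t(dy).$$

If $f_0=\mu_\rho$, then Lemma 2.1(a) and summation over dyadic intervals give

$$\Lambda_t(x)\le Cx^{\lambda-\rho},\qquad\int_{(x,\infty)}z^bf_t(dz)\le\frac{Cx^{b-\rho}}{\rho-b}. \tag{2.3}$$

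### 2.2 Test functions and distances

Let $\max\{b,0\}<\kappa<1$, $b<\gamma<\rho<\kappa$ and $L\ge1$. We use the weight

$$w(x)=\min\{x^\kappa,L^{\kappa-\gamma}x^\gamma\}.$$

Then $w/x^\kappa$ is non-increasing, $w/x^\gamma$ is non-decreasing, and $\langle w,\mu_\rho\rangle<\infty$. Set $N=2+|a|+2|b|+|\lambda|$ and $A=1+2(\beta+N)$. We define two sets of locally Lipschitz functions:

$$B_L=\{\varphi:\ |\varphi|\le w,\ |x\varphi'|\le Aw\},\qquad B_L^0=\{\varphi:\ \varphi(0+)=0,\ |x\varphi'|\le w\}.$$

The second is used only when $\gamma>0$, and then $B_L^0\subset\gamma^{-1}B_L$. Since $w/x$ is non-increasing, every $\varphi\in B_L$ satisfies

$$|\varphi(x+y)-\varphi(y)|\le Ax\frac{w(y)}{y},\qquad|\Delta\varphi(x,y)|\le(A+1)w(x\wedge y). \tag{2.4}$$

Lemma 2.1(b) applies to these functions when $f_0=\mu_\rho$, because $x\int_x^\infty|\psi'|\le Cw(x)$. For two solutions $f,g$ with datum $\mu_\rho$ we put

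$$D_L(t)=\sup_{\varphi\in B_L}\langle\varphi,f_t-g_t\rangle,\qquad D^0_L(t)=\sup_{\varphi\in B^0_L}\langle\varphi,f_t-g_t\rangle .$$

## 3 Proof of Theorems 1.3 and 1.4

### 3.1 Key ingredients

The first ingredient bounds the collision rates at all sizes simultaneously.

**Proposition 3.1.** *Let $\kappa=(1+\max\{b,0\})/2$ and $b<\rho\le(b+\kappa)/2$. Every solution with datum $\mu_\rho$ satisfies*

$$\Lambda_t(x)\le\frac{C_0(\rho-b)}{\nu t}\qquad\text{for all }x,t>0 .$$

The next two statements are stability estimates for solutions $f,g$ with datum $\mu_\rho$. The parameters are as in Section 2.2.

**Proposition 3.2.** *Suppose that both solutions satisfy $\Lambda_t(x)\le\Theta/t$ for all $x,t>0$, where $\Theta\in(0,\infty]$. Then for all $\sigma,T>0$ and $L\ge1$,*

$$D_L(T)\le C'\sigma^{\kappa-\rho}\exp\Big(C'T+C_1\int_0^T\min\{\sigma^{-\nu},\Theta/t\}\,dt\Big).$$

*The constants do not depend on $\sigma,T,L$, and $C_1$ does not depend on $\rho,\gamma$.*

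**Proposition 3.3.** *Let $\lambda=0$, $K_->0$ and $c_\kappa<\infty$. For fixed $0<t_0<T$ and $L\to\infty$,*

$$D_L^0(T)\le(1+o(1))\,(T/t_0)^{2c_\kappa/K_-}D^0_L(t_0).$$

The last two ingredients need no restriction on $\rho\in(b,1)$.

**Proposition 3.4.** *Let $0\le K_n\le K$ be continuous symmetric kernels converging locally uniformly to $K$, and let $f^n$ be solutions for $K_n$. Suppose that $G_0^n$ converges, at continuity points, to the mass function of a measure $f_0$ on $(0,\infty)$. Suppose also that $G^n_0(x)\le Cx^{1-\gamma}$ for $x\ge1$, with some $\gamma>b$ and $C$ independent of $n$.*

*Then there are a solution $f$ with datum $f_0$ and a subsequence along which $\langle\varphi,f^n_t\rangle\to\langle\varphi,f_t\rangle$ for all $t$ and all continuous $\varphi$ with $|\varphi|\le C\min\{x,x^b\}$.*

**Proposition 3.5.** *Statement (iii) of Theorem 1.3 holds for every $\rho\in(b,1)$ and every normalised profile.*

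### 3.2 Uniqueness for the datum $\mu_\rho$

Let $f,g$ be two solutions with datum $\mu_\rho$. We show that $f=g$ under the assumptions of either theorem.

*Theorem 1.3.* Take $\kappa$ as in Proposition 3.1, $L=1$ and $\Theta=C_0(\rho-b)/\nu$. For small $\sigma$,

$$\int_0^T\min\{\sigma^{-\nu},\Theta/t\}\,dt=\Theta+\Theta\log\frac{T}{\Theta\sigma^\nu}.$$

Proposition 3.2 therefore gives

$$D_1(T)\le C'(T)\,\sigma^{\kappa-\rho-C_0C_1(\rho-b)}.$$

Choose $\rho_*\in(b,(b+\kappa)/2]$ with $C_0C_1(\rho_*-b)\le\kappa-\rho_*$. For $\rho<\rho_*$ the exponent is positive. Letting $\sigma\to0$ gives $f_T=g_T$.

*Theorem 1.4.* For $t_0\le1$, apply Proposition 3.2 with $\Theta=\infty$, $T=t_0$ and $\sigma=t_0^{1/\rho}$. This yields

$$D^0_L(t_0)\le C't_0^{\kappa/\rho-1}\qquad\text{uniformly in }L.$$

Any $\varphi\in C^1_c(0,\infty)$ with $|\varphi'|\le x^{\kappa-1}$ lies in $B_L^0$ for large $L$. By Proposition 3.3,

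$$|\langle\varphi,f_T-g_T\rangle|\le C'(T/t_0)^{2c_\kappa/K_-}\,t_0^{\kappa/\rho-1}.$$

By assumption the right-hand side tends to zero as $t_0\to0$, so $f_T=g_T$.

### 3.3 Conclusion of the proofs

*Existence.* For the kernel $\min\{K,n\}$ and the datum $\mu_\rho\mathbf 1_{[1/n,n]}$, a global solution exists by the classical theory for bounded kernels and finite measures [N99]. Proposition 3.4 then gives a solution $f^*$ with datum $\mu_\rho$.

*Statement (i).* The scaling (2.2) with $q=s^\rho$ leaves $\mu_\rho$ invariant. By uniqueness it leaves $f^*$ invariant, so $f^*$ is self-similar. Lemma 2.2 shows that $F_\rho=f^*_{1/\nu}$ is a normalised profile, and that there is no other.

*Statement (ii).* Put $\mathcal A(t)=s(t)^{1-\lambda}/(\nu t)$. By (2.2),

$$G^{[t]}_\tau(x)=\frac{G_{\nu t\tau}(s(t)x)}{\mathcal A(t)} \tag{3.1}$$

are the mass functions of a solution $f^{[t]}$. The left-hand side of (1.6) equals $\langle\varphi,f^{[t]}_{1/\nu}\rangle$.

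Regular variation and (1.5) give $G_0^{[t]}(x)\to x^r$. By Potter's bound [BGT87, Theorem 1.5.6], for each $\delta>0$ we have $G^{[t]}_0(x)\le Cx^{r+\delta}$ for $x\ge1$ and large $t$. Take $\delta<\rho-b$. By Proposition 3.4, every sequence $t_n\to\infty$ has a subsequence along which $f^{[t_n]}$ converges to a solution with datum $\mu_\rho$. That solution is $f^*$, which proves (1.6).

*Statement (iii)* is Proposition 3.5. $\square$

## 4 Bounds on the collision rates – Proof of Proposition 3.1

Let $I_t(x)=x^{\lambda-\kappa}\langle\varphi_x,f_t\rangle$. Then

$$\Lambda_t(x)\le CI_t(x),\qquad I_t(x)\le I_0(x)\le Cx^{-\nu}.$$

**Step 1: the case $b=\lambda$.** For $j\ge0$ put $x_j=2^{1-j}x$ and $n_j=\int_{(x_j/2,x_j]}\chi(y/x)f_t(dy)$. In Lemma 2.1(c) we keep only the pairs which lie in the same dyadic interval. By (2.1),

$$\partial_tI_t(x)\le-c\,x^{\lambda-\kappa}\sum_jx_j^{\lambda+\kappa}n_j^2 .$$

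Since $\kappa>\lambda$, the Cauchy–Schwarz inequality gives

$$I_t(x)^2\le x^{2(\lambda-\kappa)}\sum_jx_j^{\kappa-\lambda}\sum_jx_j^{\lambda+\kappa}n_j^2\le Cx^{\lambda-\kappa}\sum_jx_j^{\lambda+\kappa}n_j^2 .$$

Hence $\partial_tI_t\le-cI_t^2$, and so $I_t\le C/t$. This is the claim when $b=\lambda$, because then $\rho-b=\nu$.

From now on $b>\lambda$, so that $a<0$.

**Step 2: the tail persists.** Fix a non-zero Lipschitz function $0\le\eta\le1$ supported in $(1,2)$, and let $\eta_x=\eta(\cdot/x)$. Then $\langle\eta_x,\mu_\rho\rangle\ge cx^{-\rho}$. For $y\le z$,

$$|\Delta\eta_x(y,z)|\le C\min\{1,y/x\}\mathbf 1_{\{y\le2x\}}.$$

Let $\delta\in(0,1)$. We estimate the contributions of two classes of pairs to $\langle\eta_x,f_\tau-\mu_\rho\rangle$.

- If $y\le\delta x$, then $|\Delta\eta_x|\le Cx^{-\kappa}\varphi_{\delta x}(y)$. By Lemma 2.1(c) these pairs contribute at most $Cx^{-\kappa}\langle\varphi_{\delta x},\mu_\rho\rangle\le C\delta^{\kappa-\rho}x^{-\rho}$.
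- By (2.1) and (2.3), the pairs with $\delta x<y\le2x$ contribute at most $C_\delta\,\tau x^{\lambda-2\rho}/(\rho-b)$.

Since $\kappa-\rho\ge(\kappa-b)/2$, we can fix first $\delta$ and then $c_0>0$, both independent of $\rho$, such that

$$\langle\eta_x,f_\tau\rangle\ge cx^{-\rho}\qquad\text{whenever }\ \tau x^{-\nu}\le c_0(\rho-b). \tag{4.1}$$

**Step 3: the tail removes the small particles.** Given $t$, define $X$ by $tX^{-\nu}=c_0(\rho-b)$. Summing (4.1) over $x=2^jX$, $j\ge1$, gives

$$\int_{(2X,\infty)}z^bf_\tau(dz)\ge\frac{cX^{b-\rho}}{\rho-b}\qquad\text{for }\tau\le t .$$

Let $x\le X$. In Lemma 2.1(c) we now keep only the pairs with $y\le2x$ and $z>2X$. For these, (K3) gives $K(y,z)\ge cx^az^b$. Therefore

$$\partial_\tau I_\tau(x)\le-\frac{c\,x^aX^{b-\rho}}{\rho-b}I_\tau(x)=-\frac{cc_0}{t}\Big(\frac Xx\Big)^{|a|}I_\tau(x)\qquad(\tau\le t).$$

Since $0<\nu\le1-\lambda$, it follows that

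$$I_t(x)\le CX^{-\nu}(X/x)^{\nu}\exp\big(-cc_0(X/x)^{|a|}\big)\le CX^{-\nu}.$$

For $x\ge X$ the same bound follows from $I_t(x)\le Cx^{-\nu}$. Finally, $X^{-\nu}=c_0(\rho-b)/t\le C(\rho-b)/(\nu t)$. $\square$

## 5 Stability estimates

In this section $f,g$ are solutions with datum $\mu_\rho$, and $h=f-g$, $m=(f+g)/2$. Lemma 2.1(c) with $\varphi=w$ gives

$$\int_0^\infty\!\!\iint K(y,z)\,w(y\wedge z)\,(df_tdf_t+dg_tdg_t)\,dt<\infty. \tag{5.1}$$

### 5.1 A duality lemma

Given a symmetric kernel $0\le\widetilde K\le K$, define

$$\mathcal L_t\varphi(x)=\int\widetilde K(x,y)\Delta\varphi(x,y)\,m_t(dy),\qquad e(t)=\iint(K-\widetilde K)\,w(y\wedge z)\,(df_tdf_t+dg_tdg_t).$$

**Lemma 5.1.** *Let $(B,D)$ be $(B_L,D_L)$ or $(B^0_L,D^0_L)$. Suppose there are a constant $M$ and an integrable function $\Gamma\ge0$ such that, for $t\in[t_0,T]$,*

$$\sup_x\int\widetilde K(x,y)\,m_t(dy)\le M,\qquad M\varphi+\mathcal L_t\varphi\in(M+\Gamma(t))B\quad\text{for all }\varphi\in B .$$

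*Then*

$$D(T)\le\exp\Big(\int_{t_0}^T\Gamma\,dt\Big)\Big(D(t_0)+C'\int_{t_0}^Te\,dt\Big).$$

*Proof.* The function $D$ is bounded and lower semicontinuous. By symmetry,

$$\frac12\iint\widetilde K\Delta\varphi\,(df_tdf_t-dg_tdg_t)=\langle\mathcal L_t\varphi,h_t\rangle .$$

All integrals converge absolutely, by (2.4), the bound $w(x\wedge y)\le w(x)+w(y)$ and the definition of $M$. Lemma 2.1(b) therefore gives

$$\frac d{dt}\big(e^{Mt}\langle\varphi,h_t\rangle\big)\le e^{Mt}\big(\langle M\varphi+\mathcal L_t\varphi,h_t\rangle+C'e(t)\big)\le e^{Mt}\big((M+\Gamma(t))D(t)+C'e(t)\big).$$

Integrate, take the supremum over $\varphi\in B$, and apply Grönwall's inequality to $e^{Mt}D(t)$. The constant $M$ cancels. $\square$

To verify the hypothesis we put $k(x)=\int\widetilde K(x,y)m_t(dy)\le M$ and use the identities

$$(M\varphi+\mathcal L_t\varphi)(x)=(M-k(x))\varphi(x)+\int\widetilde K\,\big(\varphi(x+y)-\varphi(y)\big)\,m_t(dy), \tag{5.2}$$

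$$(M\varphi+\mathcal L_t\varphi)'(x)=(M-k(x))\varphi'(x)+\int\big(\widetilde K\varphi'(x+y)+\partial_x\widetilde K\,\Delta\varphi\big)\,m_t(dy). \tag{5.3}$$

For the kernels used below, (5.3) holds for almost every $x$ by Fubini's theorem.

### 5.2 Proof of Proposition 3.2

For $n>\sigma$ let

$$\widetilde K(x,y)=K(x,y)\zeta(x)\zeta(y),\qquad\zeta(x)=\min\{1,(x/\sigma)^N,(n/x)^N\}.$$

Then $|x\partial_x\widetilde K|\le(\beta+N)\widetilde K$. By (2.1), (2.3) and the choice of $N$, there is a finite $M$ which bounds $k(x)$ for all $x$ and $t$.

**Step 1: invariance of $B_L$.** Let $\varphi\in B_L$ and $H=A^{1/(1-\kappa)}$.

If $y\ge Hx$, then $Axw(y)/y\le AH^{\kappa-1}w(x)=w(x)$. With (2.4) this gives

$$|\varphi(x+y)-\varphi(y)|\le w(x),\qquad|x\varphi'(x+y)|\le w(x),\qquad|\Delta\varphi|\le2w(x).$$

So the integrand in (5.2) is at most $\widetilde Kw(x)$ in modulus. The integrand in (5.3), multiplied by $x$, is at most $(1+2(\beta+N))\widetilde Kw(x)=A\widetilde Kw(x)$.

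If $y<Hx$, we use (2.4) together with

$$|\varphi(x+y)-\varphi(y)|\le w(x)+|\Delta\varphi|,\qquad|x\varphi'(x+y)|\le Aw(x).$$

In both identities the terms proportional to $\widetilde Kw(x)$ cancel against $-k(x)$. Since $\beta+N\le A$, we conclude that $M\varphi+\mathcal L_t\varphi\in(M+\Gamma(t))B_L$ as soon as

$$\Gamma(t)\ge(A+1)\sup_x\int_{(0,Hx)}\widetilde K(x,y)\frac{w(x\wedge y)}{w(x)}\,m_t(dy). \tag{5.4}$$

**Step 2: the growth rate.** For $y<Hx$ we have $K(x,y)\le Cx^by^a$. Using $\gamma>b$, we find

$$K(x,y)\frac{w(x\wedge y)}{w(x)}\le\begin{cases}Cy^\lambda(y/x)^{\kappa-b},&x\le L,\\ Cy^\lambda(y/L)^{\kappa-b},&y\le L<x,\\ C'y^\lambda(y/x)^{\gamma-b},&x,y>L.\end{cases}$$

We sum over dyadic intervals in $y$. Each of the three bounds gives a convergent geometric series. In the first two cases we use $\zeta(y)\le\min\{1,(y/\sigma)^N\}$ and

$$\min\{1,(y/\sigma)^N\}\,\Lambda_t(y)\le C\min\{\sigma^{-\nu},\Theta/t\},$$

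which follows from (2.3) and $N\ge\nu$. In the third case we use $\Lambda_t(y)\le C$ for $y\ge1$. Thus (5.4) holds with

$$\Gamma(t)=C_1\min\{\sigma^{-\nu},\Theta/t\}+C'.$$

**Step 3: the truncation error.** We have

$$K-\widetilde K\le K\mathbf 1_{\{y\wedge z<\sigma\}}+K\mathbf 1_{\{y\vee z>n\}}.$$

On the first set $w(y\wedge z)\le\varphi_\sigma(y\wedge z)$. By Lemma 2.1(c), its contribution to $\int_0^Te\,dt$ is at most $C\langle\varphi_\sigma,\mu_\rho\rangle\le C'\sigma^{\kappa-\rho}$. By (5.1), the contribution of the second set tends to zero as $n\to\infty$.

Since $D_L(0)=0$, the claim follows from Lemma 5.1 with $t_0=0$ by letting $n\to\infty$. $\square$

### 5.3 Proof of Proposition 3.3

Here $\gamma>b\ge0$. The function $\varphi=1-e^{-qx}$ satisfies $\Delta\varphi(y,z)=-\varphi(y)\varphi(z)$. Hence Lemma 2.1(b) gives

$$\partial_t\langle\varphi,f_t\rangle\le-\tfrac12K_-\langle\varphi,f_t\rangle^2 .$$

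Integrating and letting $q\to\infty$, for both $f$ and $g$, we obtain

$$m_t((0,\infty))\le\frac2{K_-t}. \tag{5.5}$$

Take $\widetilde K=\min\{K,n\}$ and $M=2n/(K_-t_0)$. Let $\varphi\in B^0_L$ and $v(x)=w(x)/x$. The function $M\varphi+\mathcal L_t\varphi$ vanishes at $0$ by (2.4). Since $\Delta\varphi=\int_{x\vee y}^{x+y}\varphi'-\int_0^{x\wedge y}\varphi'$, identity (5.3) gives

$$|(M\varphi+\mathcal L_t\varphi)'(x)|\le Mv(x)+\int E(x,y)\,m_t(dy),$$

where

$$E(x,y)=\widetilde K\big(v(x+y)-v(x)\big)+|\partial_x\widetilde K|\Big(\int_{x\vee y}^{x+y}v+\int_0^{x\wedge y}v\Big).$$

The first term of $E$ is non-positive. Almost everywhere, either $\partial_x\widetilde K=0$, in which case $E\le0$, or $\widetilde K$ and its derivative agree with those of $K$. We consider the latter case.

If $x\le L$, then $v(x)=x^{\kappa-1}$, while $v(\xi)\le\xi^{\kappa-1}$ for all $\xi$. By homogeneity,

$$E(x,y)\le\Psi_\kappa(x/y)\,v(x)\le c_\kappa v(x).$$

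If $x>L$, then (K2) and (2.1) give

$$\frac{E(x,y)}{v(x)}\le C'K(x,y)\frac{w(x\wedge y)}{w(x)}\le C'\Big((y/L)^{\kappa-b}\mathbf 1_{\{y\le L\}}+(y/L)^b\mathbf 1_{\{y>L\}}\Big).$$

Let $\epsilon_L(t)$ be the integral of the last expression against $m_t$. By (2.3), (5.5) and dominated convergence, $\int_{t_0}^T\epsilon_L\,dt\to0$ as $L\to\infty$.

Lemma 5.1 thus applies with $\Gamma(t)=2c_\kappa/(K_-t)+\epsilon_L(t)$. By (5.1), its error term vanishes as $n\to\infty$. $\square$

## 6 Compactness – Proof of Proposition 3.4

For each $\psi\in\mathcal T$, the functions $t\mapsto\langle x\psi,f^n_t\rangle$ are non-increasing and uniformly bounded. Apply Helly's theorem to a countable dense family of such $\psi$. This gives a subsequence along which $f^n_t$ converges vaguely to a measure $f_t$ for every $t$.

Since $G^n_t\le G^n_0$, we have, uniformly in $t$,

$$\lim_{\delta\to0}\limsup_{n}G^n_t(\delta)=0,\qquad\int_{(R,\infty)}z^bf^n_t(dz)\le CR^{b-\gamma}\quad(R\ge1). \tag{6.1}$$

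This gives convergence for the stated class of test functions.

It remains to pass to the limit in the double integral in (1.4). Let $\psi$ be constant on $(0,x_0]$ and zero on $[x_1,\infty)$, and let $3\delta<x_0$. The integrand vanishes unless $y<x_1$ and $y+z>x_0$. We distinguish three regions.

- *$y\wedge z\le\delta$.* Here $y\vee z>2\delta$, and the integrand is at most $C_\psi(y\wedge z)K_n$. Using (1.4) with the test function $\chi(\cdot/\delta)$, this region contributes at most $C_\psi G^n_0(2\delta)$.
- *$\delta<y<x_1$ and $z>R$, with $R\ge x_1\vee1$.* By (2.1) and (6.1), this region contributes at most $C_{\psi,\delta}\,tR^{b-\gamma}$.
- *The remaining region.* It is relatively compact in $(0,\infty)^2$. After inserting a continuous cut-off, we pass to the limit by vague convergence and dominated convergence in time.

By Fatou's lemma, the first two regions are also negligible for the limit $f$. Letting $n\to\infty$, then $R\to\infty$, then $\delta\to0$ shows that $f$ satisfies (1.4). $\square$

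## 7 Necessity of regular variation – Proof of Proposition 3.5

Replacing $s$ by an asymptotically equivalent function, we may assume that it is continuous and strictly increasing. Let $F$ be the profile and $G$ its mass function. Define $\mathcal A$ and $f^{[t]}$ as in (3.1). Then $\mathcal A\circ s^{-1}$ is regularly varying with index $r>0$.

**Step 1: an upper bound on the initial datum.** Let $\theta=1-\chi(\cdot/X)$ and $\phi_X(y)=y^b\theta(y)$. This function is non-decreasing because $b\ge0$. Let $y\le z$. If $y\le X$, then $\Delta\phi_X\ge0$. If $y>X$, then $\theta(y+z)=1$, and

$$\Delta\phi_X(y,z)\ge z^b(1-\theta(z))-y^b\theta(y)\ge y^b\big(1-\theta(y)-\theta(z)\big)\ge-y^b\theta(y)\theta(z).$$

By (2.1) and $a\le0$, this gives $K\Delta\phi_X\ge-C_*X^a\phi_X(y)\phi_X(z)$. Hence $U(t)=\langle\phi_X,f_t\rangle$ satisfies $U'\ge-C_*X^aU^2$, and so

$$U(0)\big(1-C_*X^a\,t\,U(t)\big)\le U(t).$$

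Now take $X=Rs(t)$ with $R\ge1$. By (1.6),

$$\nu t\,s(t)^{a}\,U(t)\longrightarrow\int\phi_RF\,dx .$$

The limit tends to zero as $R\to\infty$, because $\rho>b$. Thus we can fix $R$ such that $U(0)\le2U(t)$ for all large $t$. It follows that

$$G_0(4X)-G_0(2X)\le(4X)^{1-b}U(0)\le C'\mathcal A(t).$$

Summing over dyadic intervals and using Potter's bound, we obtain $G_0(x)\le C'\mathcal A(s^{-1}(x))$ for large $x$. In the last two estimates $C'$ may depend on $f$ and $s$.

**Step 2: identification of the limit.** By Step 1 and Potter's bound, every sequence $t_n\to\infty$ has a subsequence along which the data $G_0^{[t_n]}$ satisfy the hypotheses of Proposition 3.4. Let $f^\infty$ be a corresponding limit solution.

For $\tau>0$ put $\sigma=(\nu\tau)^{1/\nu}$. By (1.6) and the regular variation of $s$,

$$G^{[t]}_\tau(x)\to\sigma^rG(x/\sigma).$$

So $f^\infty$ is the self-similar solution for $\tau>0$. By Lemma 2.1(a), its initial datum is $\mu_\rho$. Therefore $G_0(s(t)x)/\mathcal A(t)\to x^r$ for every $x>0$, which is the claim. $\square$

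## 8 Explicit ranges – Proof of Corollary 1.5

**(a)** Here $b=1/3$ and $K_-=4$. With $u=x^{1/3}$,

$$K(x,1)=\frac{(1+u)^2}u,\qquad x\partial_xK(x,1)=\frac{u-u^{-1}}3 .$$

We take $\kappa=0.87$.

Let $x\le1$ and $\xi=x^{1-\kappa}$. From $(1+x)^\kappa-1\le\kappa x$ we get

$$\frac{\Psi_\kappa(x)}{K(x,1)}\le-(1-\xi)+\frac13\,\frac{1-u}{1+u}\Big(\frac1\kappa+\xi\Big)\le(1+\xi)\Big(\frac1{3\kappa}\,\frac{1-u}{1+u}-\frac{1-\xi}{1+\xi}\Big).$$

Write $u=e^{-2\ell}$. Since $\tanh$ is concave on $[0,\infty)$ and $3(1-\kappa)\le1$,

$$\frac{1-\xi}{1+\xi}=\tanh\big(3(1-\kappa)\ell\big)\ge3(1-\kappa)\tanh\ell=3(1-\kappa)\frac{1-u}{1+u}.$$

As $9\kappa(1-\kappa)=1.0179>1$, we obtain $\Psi_\kappa(x)\le0$.

Let $x\ge1$ and $p=u^{-2}\in(0,1]$. We use the three elementary bounds

$$1-\Big(\frac x{1+x}\Big)^{1-\kappa}\ge\frac{1-\kappa}{1+x},\qquad\frac{K(x,1)}{1+x}\ge p,\qquad(1+x)^\kappa-x^\kappa\le\kappa x^{\kappa-1}.$$

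They give

$$\Psi_\kappa(x)\le\Big[-(1-\kappa)p+\frac{p(1-p)}3\Big]+\frac{p^{(3\kappa-1)/2}(1-p)}{3\kappa}.$$

The bracket is at most $\frac34\big(\frac13-0.13\big)^2<0.04$. Since $(3\kappa-1)/2\ge3/4$ and $\max_p p^{3/4}(1-p)=\frac47\big(\frac37\big)^{3/4}<0.31$, the last term is less than $0.12$.

Thus $c_\kappa\le0.16$, and Theorem 1.4 applies for $1/3<\rho<0.87/1.08$. This range contains $4/5$.

For the remaining cases we note that $(1+x)^\kappa-(x\vee1)^\kappa\le(x\wedge1)^\kappa$, and hence

$$\Psi_\kappa(x)\le\frac2\kappa\,|x\partial_xK(x,1)|\min\{1,x^{-\kappa}\}. \tag{8.1}$$

**(b)** Here $b=0$, and (8.1) gives $c_\kappa\le2S/\kappa$. Let $\kappa\to1$ in Theorem 1.4.

**(c)** For each $\varepsilon>0$ the kernel satisfies (K1)–(K3) with $b=\alpha$, and $K_-\ge2$. Choose $\kappa\in(\rho,1)$. If $\alpha>0$, choose it also larger than $\limsup_{x\to0}|x\partial_xW|/W$.

If $\alpha=0$, then (8.1) gives $c_\kappa\le C\varepsilon$ at once.

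Let $\alpha>0$. As $x\to0$, the square bracket in (1.7) tends to $-1$ and the last fraction tends to $1/\kappa$. Moreover, $|x\partial_xK|/K\le|x\partial_xW|/W$. Hence $\Psi_\kappa\le0$ on an interval $(0,x_0)$ which does not depend on $\varepsilon$. For $x\ge x_0$, (8.1) and $\kappa>\alpha$ give $\Psi_\kappa\le C\varepsilon$.

In both cases $c_\kappa\le C\varepsilon$ with $C$ independent of $\varepsilon$, and Theorem 1.4 applies for small $\varepsilon$. $\square$

## References

[BGT87] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation.* Cambridge University Press, 1987.

[CT21] J. A. Cañizo and S. Throm. The scaling hypothesis for Smoluchowski's coagulation equation with bounded perturbations of the constant kernel. arXiv:1910.08015.

[FL06] N. Fournier and Ph. Laurençot. Well-posedness of Smoluchowski's coagulation equation for a class of homogeneous kernels. *J. Funct. Anal.* 233 (2006), 351–379.

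[L18] Ph. Laurençot. Uniqueness of mass-conserving self-similar solutions to Smoluchowski's coagulation equation with inverse power law kernels. *J. Stat. Phys.* 171 (2018), 484–492.

[LNV18] Ph. Laurençot, B. Niethammer and J. J. L. Velázquez. Oscillatory dynamics in Smoluchowski's coagulation equation with diagonal kernel. arXiv:1603.02929.

[MP04] G. Menon and R. L. Pego. Approach to self-similarity in Smoluchowski's coagulation equations. *Comm. Pure Appl. Math.* 57 (2004), 1197–1232.

[MP08] G. Menon and R. L. Pego. The scaling attractor and ultimate dynamics for Smoluchowski's coagulation equations. arXiv:nlin/0609026.

[N99] J. R. Norris. Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent. *Ann. Appl. Probab.* 9 (1999), 78–109.

[NTV15] B. Niethammer, S. Throm and J. J. L. Velázquez. A revised proof of uniqueness of self-similar profiles to Smoluchowski's coagulation equation for kernels close to constant. arXiv:1510.03361.

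[NTV16] B. Niethammer, S. Throm and J. J. L. Velázquez. Self-similar solutions with fat tails for Smoluchowski's coagulation equation with singular kernels. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 33 (2016), 1223–1257.

[NV13] B. Niethammer and J. J. L. Velázquez. Self-similar solutions with fat tails for Smoluchowski's coagulation equation with locally bounded kernels. *Comm. Math. Phys.* 318 (2013), 505–532.

[NV14] B. Niethammer and J. J. L. Velázquez. Uniqueness of self-similar solutions to Smoluchowski's coagulation equations for kernels that are close to constant. *J. Stat. Phys.* 157 (2014), 158–181.

[T19] S. Throm. Stability and uniqueness of self-similar profiles in $L^1$ spaces for perturbations of the constant kernel in Smoluchowski's coagulation equation. arXiv:1902.10000.

[T21] S. Throm. Uniqueness of fat-tailed self-similar profiles to Smoluchowski's coagulation equation for a perturbation of the constant kernel. *Mem. Amer. Math. Soc.* 271 (2021), no. 1328. arXiv:1704.01949.
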